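\documentclass[a4paper]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diver}{div}
\newcommand{\ON}{\mathcal O_N}

\title{The prescribed cross curvature problem up to a conformal factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Hamilton's conjecture on prescribed cross curvature up to a conformal factor. Every positive-definite symmetric tensor field on the three-sphere becomes a cross curvature tensor after multiplication by a function that equals~1 outside a set of arbitrarily small volume. Uniqueness holds up to homotopy: the metrics whose cross curvature lies in a given conformal class form a weakly contractible space. We establish the underlying $h$-principle on all closed oriented three-manifolds and for both signs of the curvature.
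\end{abstract}

\tableofcontents

\section{Introduction}

Let $g$ be a Riemannian metric on a three-dimensional manifold $M$, and let $\mathcal E(g)=(\Ric(g)-\frac12S(g)g)^\sharp$ be its Einstein endomorphism. Where $\mathcal E(g)$ is invertible, the \emph{cross curvature} of $g$ is
\[
X(g)=\det(\mathcal E(g))\,(\mathcal E(g)^{-1})^\flat .
\]
If $\lambda_1,\lambda_2,\lambda_3$ are the eigenvalues of the curvature operator, then $X(g)$ has eigenvalues $\lambda_2\lambda_3$, $\lambda_1\lambda_3$ and $\lambda_1\lambda_2$. It is therefore positive-definite precisely when the sectional curvature is positive or negative. Chow and Hamilton~\cite{CH} used this tensor to define the cross curvature flow; see~\cite{BIS} for a survey.

The \emph{prescribed cross curvature problem} asks for a description of the solutions to
\begin{equation}\label{PXC}
X(g)=Y,
\end{equation}
where $Y$ is given. Its study began with the thesis of Gkigkitzis~\cite{Gk}, who recorded an equivalent form of the following conjecture of Hamilton.

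\begin{con}\label{conj}
For each positive-definite symmetric (0,2)-tensor field $Y$ on $\mathbb S^3$, equation~\eqref{PXC} has exactly one solution.
\end{con}

Gkigkitzis verified this within the class of left-invariant metrics. Buttsworth and Pulemotov~\cite{BP} solved~\eqref{PXC} locally. They also solved it globally when $Y$ is close to a round metric, is $SO(3)$-invariant, or is $SO(2)\times SO(2)$-invariant and diagonal, and they showed that uniqueness can fail. Each of these global existence results assumes smallness or symmetry.

This paper makes no such assumption. We allow one scalar function to vary and consider the equation
\begin{equation}\label{CPXC}
X(g)=w^2Y,\qquad w>0.
\end{equation}
Both parts of Conjecture~\ref{conj} have counterparts for~\eqref{CPXC} that hold for \emph{every} $Y$. In Section~\ref{sec_exist}, we show that~\eqref{CPXC} has a smooth solution on $\mathbb S^3$ with $w<1+\epsilon$ everywhere and $w=1$ outside a set of volume less than~$\epsilon$. The metric $g$ may be taken as close as we like, up to scale and in the bi-Lipschitz sense, to any given metric of positive curvature. The same holds for negative curvature on any closed oriented three-manifold that admits it. In Section~\ref{sec_homot}, we determine the weak homotopy type of the space of all solutions to~\eqref{CPXC}: it is that of the space of all positively or negatively curved metrics. In Gromov's terminology~\cite{Gr}, the equation obeys a parametric $h$-principle. On $\mathbb S^3$, the solutions form a weakly contractible space, and this substitute for uniqueness is equivalent to the Smale conjecture, proved by Hatcher~\cite{Hat}. We do not claim that one can take $w\equiv1$, and the existence part of Conjecture~\ref{conj} in its literal form is not decided here.

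Our starting point, explained in Section~\ref{sec_YM}, is that solutions to~\eqref{PXC} correspond to Yang--Mills connections on $(M,Y)$ with nowhere degenerate curvature. In other language, this goes back to Lunev~\cite{Lu}; see also~\cite{RS}. The equation for the connection resembles a conductivity equation, with $w$ in the role of a scalar conductivity. Marino and Spagnolo~\cite{MS} discovered that rapidly oscillating scalar conductivities can imitate anisotropic ones. In dimension three, such oscillations may destroy nondegeneracy~\cite{BMN}, but Briane and Nesi~\cite{BN} showed that layered ones preserve the sign of the relevant determinant. We combine these ideas with Nash's device~\cite{Na} of removing a defect one rank-one term at a time. The main difficulty is that each step must produce an \emph{exact} solution to a nonlinear system whose linearisation may have a cokernel, and must do so continuously in parameters. In Section~\ref{sec_sub}, we show that the terms not yet removed can be used to cancel this cokernel. Section~\ref{sec_lam} carries out the step.

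In what follows, $M$ is closed, connected, oriented and three-dimensional, and all metrics and tensor fields are smooth. A \emph{family} is a map from a compact metric space that is continuous in the $C^\infty$ topology. We call its parameter $s$ and usually omit it.

\section{Cross curvature and Yang--Mills connections}\label{sec_YM}

Fix a positive-definite symmetric (0,2)-tensor field $Y$ on $M$. We regard it as a background metric, with Hodge star $*$, pointwise inner product $\langle\cdot,\cdot\rangle$ and $L^2$ product $(\cdot,\cdot)$. Let $\Omega^k$ be the space of $k$-forms with values in $\mathbb R^3$, and let $[\cdot,\cdot]$ be the vector product of $\mathbb R^3$. Each $A\in\Omega^1$ defines an $SO(3)$-connection $d_A=d+[A\wedge\cdot\,]$ with curvature $F_A=dA+\frac12[A\wedge A]$. For $\alpha,\beta\in\Omega^1$, put
\[
B_A=*F_A,\qquad \curl_A\alpha=*d_A\alpha,\qquad \{\alpha,\beta\}=*[\alpha\wedge\beta].
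\]
The operator $\curl_A$ is formally self-adjoint, $\langle\{\alpha,\beta\},\gamma\rangle$ is symmetric in its three arguments, and
\begin{equation}\label{ident}
B_{A+\alpha}=B_A+\curl_A\alpha+\tfrac12\{\alpha,\alpha\},\qquad \curl_{A+\alpha}=\curl_A+\{\alpha,\cdot\},\qquad \curl_Ad_A\phi=[B_A,\phi]
\end{equation}
for $\phi\in\Omega^0$. We call $e\in\Omega^1$ a \emph{coframe} if $e:T_xM\to\mathbb R^3$ is invertible for all $x$. In that case, $\alpha\mapsto\{\alpha,e\}$ is pointwise injective; this is the algebraic fact behind the uniqueness of the Levi-Civita connection. We call $A$ \emph{definite} if $B_A$ is a coframe.

Let $R$ be a field of positive-definite symmetric endomorphisms of $T^*M\cong TM$, and set
\[
Y_R=(\det R)^{-1}Y(R\,\cdot,\cdot).
\]
Every metric equals $Y_R$ for a unique $R$, and $Y_{w^{-1}I}=w^2Y$. By diagonalising $R$, one sees that the Hodge star of $Y_R$ on 2-forms is $R\circ*$. Thus, the Yang--Mills equation for the metric $Y_R$ reads
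\begin{equation}\label{YM}
\curl_A(RB_A)=0.
\end{equation}

\begin{proposition}\label{prop_YM}
Let $A$ be a definite solution to~\eqref{YM}, and put $e=RB_A$. The metric $g=\sum_ae^a\otimes e^a$ satisfies $X(g)=Y_R$. Its curvature is positive if $\det B_A<0$ and negative if $\det B_A>0$. Conversely, every metric of positive or negative curvature arises in this way. It determines $R=R(g)$ uniquely and $A$ up to gauge, and one can choose $A$ to depend continuously on~$g$.
\end{proposition}

\begin{proof}
Equation~\eqref{YM} says that $d_Ae=0$, so $A$ is the Levi-Civita connection of $g$ in the coframe $e$. Fix a point and let $(a,b,c)$ range over the even permutations of $(1,2,3)$. After a rotation of $\mathbb R^3$, we have $e^a=\sigma_a\theta^a$, where $(\theta^a)$ is a positively oriented $Y_R$-orthonormal basis and each $\sigma_a$ has the sign of $\det B_A$. Since $e$ is the $Y_R$-dual of $F_A$,
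\[
F_A^a=\sigma_a\theta^b\wedge\theta^c=\frac{\sigma_a}{\sigma_b\sigma_c}\,e^b\wedge e^c.
\]
With our conventions, $F_A^a=-\lambda_ae^b\wedge e^c$ means that $\lambda_a$ is the curvature of the plane $\ker e^a$. Hence the curvature operator is diagonal with $\lambda_a=-\sigma_a/(\sigma_b\sigma_c)$, and $X(g)=\sum_a\sigma_a^{-2}e^a\otimes e^a=Y_R$.

Conversely, given $g$, define $R$ by $Y_R=X(g)$. The manifold $M$ is parallelisable. Applying the Gram--Schmidt process to a fixed coframe, we obtain a $g$-orthonormal coframe $e$ that depends continuously on~$g$. We take it negatively oriented if the curvature is positive, and positively oriented otherwise. Let $A$ be the Levi-Civita connection in this coframe. At a point, rotate $e$ so that $F_A^a=-\lambda_ae^b\wedge e^c$. The forms $\sqrt{\lambda_b\lambda_c}\,e^a$ are $X(g)$-orthonormal, so the $X(g)$-dual of $e^b\wedge e^c$ is $-e^a/\lambda_a$. Thus, $RB_A=e$, and~\eqref{YM} holds. Two orthonormal coframes with the same orientation differ by a gauge transformation.
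\end{proof}

We will fix the gauge by means of the next observation.

\begin{lemma}\label{lem_gauge}
If $A$ is definite and $\curl_A(RB_A)+d_A\phi=0$ for some $\phi\in\Omega^0$, then $\phi=0$.
\end{lemma}

\begin{proof}
Because $R$ is symmetric, $(\curl_A(RB_A),d_A\phi)=(RB_A,[B_A,\phi])=0$. It follows that $d_A\phi=0$. Then $[B_A,\phi]=0$, which forces $\phi=0$.
\end{proof}

Given a solution $A$ to~\eqref{YM} and $e=RB_A$, define
\[
H\beta=\curl_A(R\curl_A\beta)+\{\beta,e\},\qquad L=H+d_Ad_A^*.
\]
The operator $H$ is the linearisation of~\eqref{YM}. It is formally self-adjoint, and $Hd_A\phi=0$ by gauge invariance. Consequently, $L$ is a formally self-adjoint elliptic operator with
\begin{equation}\label{kerL}
\ker L=\ker H\cap\ker d_A^*.
\end{equation}
We view $L$ as a Fredholm operator of index~0 from $W^{1,4}$ to $W^{-1,4}=(W^{1,4/3})^*$. Recall that $W^{1,4}$ embeds in $C^{1/4}$.

\section{Subsolutions}\label{sec_sub}

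Suppose that, for $j=1,\ldots,m$, we are given an open set $V_j\subset M$, a compact set $K_j\subset V_j$ and a function $z_j$ on $V_j$ whose differential $\nu_j=dz_j$ is nowhere zero. Let $E_j$ be the endomorphism $\beta\mapsto\langle\beta,\nu_j\rangle\nu_j$. A \emph{subsolution of order} $m$ is a collection $(A,w,\chi_1,\ldots,\chi_m)$ in which $w>0$ and $\chi_j\ge0$ are smooth functions, $\chi_j$ is supported in $K_j$, and $A$ is a definite solution to~\eqref{YM} with
\begin{equation}\label{sub}
R=w^{-1}\Big(I+\sum_{j=1}^m\chi_j^2E_j\Big).
\end{equation}
In a family of subsolutions, $V_j$, $K_j$ and $z_j$ do not depend on the parameter. By Proposition~\ref{prop_YM}, each subsolution defines a metric $g$, and this metric solves~\eqref{CPXC} if all the $\chi_j$ vanish.

Let $U\subset M$ be open. A \emph{control} is an element $\zeta=(\zeta_0,\ldots,\zeta_m)$ of $C_c^\infty(U)\times C^\infty(M)^m$. Denote by $R(\zeta)$ the result of replacing $w$ by $\exp(\zeta_0)w$ and $\chi_j$ by $\exp(\zeta_j)\chi_j$ in~\eqref{sub}. Put
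\[
\dot R(\zeta)=\frac d{dt}\Big|_{t=0}R(t\zeta),\qquad D\zeta=\curl_A(\dot R(\zeta)B_A).
\]
We say that the subsolution is \emph{$U$-regular} if no nonzero element of $\ker L$ is orthogonal to $D\zeta$ for all controls~$\zeta$. This property is gauge-invariant and persists when $U$ is enlarged. In view of~\eqref{kerL}, it holds as soon as every element of $W^{-1,4}$ can be written as
\begin{equation}\label{onto}
H\alpha+d_A\phi+D\zeta,\qquad \alpha\in W^{1,4},\quad\phi\in L^4,\quad\zeta\text{ a control}.
\end{equation}

\begin{lemma}\label{lem_span}
If the $\chi_j^2E_j$ span the symmetric endomorphisms at every point of $M$, then the subsolution is $\emptyset$-regular.
\end{lemma}

\begin{proof}
Let $\beta\in\ker L$ be orthogonal to the range of $D$. Since the $\zeta_j$ with $j\ge1$ are arbitrary, $\langle SB_A,\curl_A\beta\rangle=0$ at every point for every symmetric endomorphism $S$. As $B_A$ is invertible, we may write $\curl_A\beta=TB_A$, with $T$ acting on $\mathbb R^3$. The previous identity says that $T$ is skew-symmetric. Hence
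\[
\curl_A\beta=[B_A,\phi]=\curl_Ad_A\phi
\]
for some $\phi\in\Omega^0$. The form $\beta'=\beta-d_A\phi$ satisfies $\curl_A\beta'=0$ and $H\beta'=0$. Therefore, $\{\beta',e\}=0$, and $\beta'=0$. Now $\beta=d_A\phi$ and $d_A^*\beta=0$ imply $\beta=0$.
\end{proof}

Subsolutions of this kind are supplied by a version of Nash's decomposition~\cite{Na}.

\begin{lemma}\label{lem_Nash}
For every family $S$ of positive-definite symmetric endomorphism fields, there exist $V_j,K_j,z_j$ as above and families $\chi_j\ge0$ supported in $K_j$ such that $S=\sum_j\chi_j^2E_j$ and the $\chi_j^2E_j$ span the symmetric endomorphisms at every point.
\end{lemma}

\begin{proof}
Fix $(s_0,x_0)$. Any two positive-definite forms are congruent, so $S_{s_0}(x_0)$ is the sum of the squares of the six covectors $\theta^a$ and $\theta^a+\theta^b$, $a<b$, for a suitable basis $(\theta^a)$. These squares form a basis of the symmetric tensors. Extend the covectors to differentials of functions. Near $(s_0,x_0)$, the tensor $S_s(x)$ is a combination of their squares with positive coefficients. Patch finitely many such local decompositions using nonnegative cut-off functions, continuous in $s$ and smooth in $x$, whose squares add up to~1.
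\end{proof}

Consider a family of $U$-regular subsolutions. For each $s$, finitely many controls suffice to make $(\alpha,\zeta)\mapsto L\alpha+D\zeta$ surjective, and surjectivity is an open condition in~$s$. By compactness, there is a finite-dimensional space $Z$ of controls such that
\[
L+D:W^{1,4}\times Z\to W^{-1,4}
\]
is onto for all $s$. Its kernel $\mathfrak K_s$ has dimension $\dim Z$, consists of smooth pairs and varies continuously with~$s$. Let $\mathfrak X_s\subset W^{1,4}\times Z$ be the $L^2$-orthogonal complement of $\mathfrak K_s$. We obtain a continuous family of isomorphisms
\begin{equation}\label{G}
G=(L+D)^{-1}:W^{-1,4}\to\mathfrak X_s.
\end{equation}

\section{Lamination}\label{sec_lam}

The next theorem lowers the order of a subsolution by one. It does so by making $w$ oscillate across the level sets of $z_m$.

\begin{theorem}\label{thm_lam}
Let $(A,w,\chi_1,\ldots,\chi_m)$ be a family of $U$-regular subsolutions of order $m\ge1$, and let $\delta>0$. There exist an open set $U'\supset U$ with $\vol(U'\setminus U)<\delta$ and a family of $U'$-regular subsolutions $(A',w',\chi_1',\ldots,\chi_{m-1}')$ with the following properties:
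\begin{enumerate}
\item
We have $w'=w$ outside $U'$ and $w'\le(1+\delta)w$ on $M$. Each $\chi_j'$ has the same zeros as $\chi_j$.
\item
The associated metrics $g$ and $g'$ have curvature of the same sign. For each $s$, there is a diffeomorphism $\Phi$ such that $(1+\delta)^{-1}\Phi^*g\le g'\le(1+\delta)\Phi^*g$.
\item
If $\chi_m\equiv0$ for some $s$, then $A'=A$, $w'=w$ and $\chi_j'=\chi_j$ for that $s$.
\end{enumerate}
\end{theorem}

The proof occupies the remainder of the section. We fix $Z$ and $\mathfrak X_s$ as in~\eqref{G} and abbreviate $z_m$, $\nu_m$, $E_m$ and $B_A$ to $z$, $\nu$, $E$ and $B$.

\subsection{The oscillating coefficient}

Choose an open interval $J\subset(0,1)$ with $|J|\vol(M)<\delta/2$. Let $\psi(\theta)$ be a smooth 1-periodic function supported in $J+\mathbb Z$ such that
\[
\overline\psi=0,\qquad\min\psi=-1,\qquad\max\psi\le\delta/2.
\]
Here and below, a bar denotes the mean over $\theta$. For $\kappa\in[0,1)$,
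\[
\overline{(1+\kappa\psi)^{-1}}=1+a(\kappa)^2,\qquad a(\kappa)=\kappa\Big(\,\overline{\psi^2(1+\kappa\psi)^{-1}}\,\Big)^{1/2}.
\]
The function $a$ is smooth, $a'(0)>0$, and $a^2$ is strictly convex. Also, $a(\kappa)\to\infty$ as $\kappa\to1$ because $1+\psi$ vanishes to second order somewhere. Thus, $a$ is a diffeomorphism from $[0,1)$ to $[0,\infty)$.

Define
\[
\tilde R=R-w^{-1}\chi_m^2E,\qquad n=\langle\tilde R^{-1}\nu,\nu\rangle,\qquad b(x,\theta)=1+a^{-1}\big(\chi_m\sqrt{n/w}\,\big)\psi(\theta).
\]
Then $b$ is smooth and positive, $b=1$ outside $K_m$, and
\[
\overline b=1,\qquad\overline{b^{-1}}=1+nw^{-1}\chi_m^2.
\]
Let $P=I-n^{-1}\tilde R^{-1}E$, which is a projection onto $\nu^\perp$, and put
\[
C=I+(b-1)P,\qquad c=n^{-1}\big(b^{-1}-\overline{b^{-1}}\big).
\]
Outside $K_m$, we set $C=I$ and $c=0$. Since $C=bP+(I-P)$ and $\tilde R(I-P)=E/n$, we find
\begin{equation}\label{cell}
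b^{-1}\tilde RC=R+cE,\qquad\overline C=I,\qquad\overline c=0,\qquad C^T\nu=\nu,\qquad\det C=b^2>0.
\end{equation}

The same construction applies to $R(\zeta)$, and all the objects depend smoothly on $\zeta\in Z$. When $\zeta$ is not displayed, it is~0. By~\eqref{cell}, $R(\zeta)$ is the mean of $C^Tb^{-1}\tilde RC$ for every $\zeta$. Let us differentiate this identity at $\zeta=0$. The terms containing $\dot C$ drop out because $\dot C$ has mean zero and $\dot C^T\nu=0$. Therefore,
\begin{equation}\label{dcell}
\overline{C^T\,\partial_\zeta(b^{-1}\tilde R)\,C}=\dot R.
\end{equation}

For large $N$, we write $b_N$, $C_N$ and $c_N$ for the values of $b$, $C$ and $c$ at $\theta=Nz(x)$. Our goal is to solve~\eqref{YM} with the coefficient
\[
R_N(\zeta)=b_N(\zeta)^{-1}\tilde R(\zeta)
\]
for a suitable small $\zeta$. This coefficient has the form~\eqref{sub} with $m-1$ terms.

\subsection{An approximate solution}

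The constants in our estimates may depend on the given family and on $\psi$, but not on $N$ or $s$. The symbol $\ON$ stands for any field that is uniformly $O(N^{-1})$ and has uniformly bounded first derivatives.

Let $W_1$ and $W_2$ be the primitives in $\theta$ of $b-1$ and $c$ that vanish at $\theta=0$. They are periodic in $\theta$ and supported in $K_m$. For $\gamma\in\Omega^1$, define
\[
k_N\gamma=\frac{W_1(x,Nz)}{N|\nu|^2}*(P\gamma\wedge\nu),\qquad\xi_N\gamma=\frac{W_2(x,Nz)}N\langle\gamma,\nu\rangle.
\]
Both fields are $\ON$. We have $*(\nu\wedge*(P\gamma\wedge\nu))=|\nu|^2P\gamma$, and $*(P\gamma\wedge\nu)$ is orthogonal to $\nu$. Differentiation and~\eqref{cell} yield
\begin{equation}\label{corr}
\gamma+\curl_Ak_N\gamma=C_N\gamma+\ON,\qquad d_A^*k_N\gamma=\ON,\qquad R_NC_N\gamma=R\gamma+d_A\xi_N\gamma+\ON.
\end{equation}
Put $A_N=A+k_NB$, $\xi=\xi_NB$ and $e_N=R_NB_{A_N}$. Then
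\begin{equation}\label{approx}
B_{A_N}=C_NB+\ON,\qquad e_N=e+d_A\xi+\ON.
\end{equation}
Because $\curl_Ae=0$ and $\curl_Ad_A\xi=[B,\xi]$, it follows that
\begin{equation}\label{error}
\curl_{A_N}e_N=\curl_A\ON+\ON.
\end{equation}

We look for a zero of the map $\mathcal G_N:\mathfrak X_s\to W^{-1,4}$ given by
\[
\mathcal G_N(\alpha,\zeta)=\curl_{A_N+\alpha}\big(R_N(\zeta)B_{A_N+\alpha}\big)+d_{A_N+\alpha}d_{A_N}^*\alpha.
\]
By~\eqref{error}, $\|\mathcal G_N(0,0)\|=O(N^{-1})$. The derivative of $\mathcal G_N$ at the origin is $L_N+D_N$, where
\[
L_N\alpha=\curl_{A_N}(R_N\curl_{A_N}\alpha)+\{\alpha,e_N\}+d_{A_N}d_{A_N}^*\alpha,\qquad D_N\zeta=\curl_{A_N}(\dot R_N(\zeta)B_{A_N}).
\]

\subsection{The linear problem}

We will need a special case of a theorem of Dong and Kim~\cite[Theorem~2.5]{DK}. Let
\[
\mathcal Lu=\partial_i(a^{ij}\partial_ju+b^iu)+\hat b^i\partial_iu+c^0u
\]
be a system on $\mathbb R^3$ with bounded measurable coefficients. Assume that $\langle a^{ij}p_j,p_i\rangle\ge\mu\sum_i|p_i|^2$ for some $\mu>0$ and all vectors $p_i$. Assume also that the $a^{ij}$ are Lipschitz in $(x_2,x_3)$, uniformly in $x_1$. Then
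\[
\|u\|_{W^{1,4}}\le C_*\big(\|\mathcal Lu\|_{W^{-1,4}}+\|u\|_{L^4}\big),
\]
where $C_*$ depends only on $\mu$, the bounds on the coefficients, the Lipschitz constant and the size of the system. No regularity in $x_1$ is required.

\begin{lemma}\label{lem_lin}
For large $N$, the operator $L_N+D_N:\mathfrak X_s\to W^{-1,4}$ is invertible, and its inverse is bounded uniformly in $N$ and $s$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Choose $\mu\in(0,1)$ such that $R_N\ge\mu I$ for all $N$ and $s$. By the Weitzenb\"ock formula, $L_N$ is the sum of
\[
\mu\nabla^*\nabla+\curl\,(R_N-\mu I)\curl+(1-\mu)dd^*
\]
and lower-order terms of the above type with uniformly bounded coefficients. Cover $M$ by finitely many charts, each of which either misses $K_m$ or has $z$ as its first coordinate. In these charts, the result of Dong and Kim applies uniformly in $N$. The commutators with a partition of unity are bounded in $W^{-1,4}$ by a multiple of $\|\alpha\|_{W^{1,2}}$, and G\aa rding's inequality controls this norm. We obtain
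\begin{equation}\label{apriori}
\|\alpha\|_{W^{1,4}}\le C_*\big(\|L_N\alpha\|_{W^{-1,4}}+\|\alpha\|_{L^4}\big).
\end{equation}

\noindent\textit{Step 2.} Fix a smooth $\beta\in\Omega^1$. Following Tartar's method of oscillating test functions~\cite{Ta}, set $\gamma=\curl_A\beta$ and $\beta_N=\beta+k_N\gamma$. The forms $\beta_N$ are bounded in $W^{1,\infty}$. By~\eqref{corr},
\[
\curl_{A_N}\beta_N=C_N\gamma+\ON,\qquad R_N\curl_{A_N}\beta_N=R\gamma+d_A\xi_N\gamma+\ON,\qquad d_{A_N}^*\beta_N=d_A^*\beta+\ON.
\]
In addition, $\{\beta_N,e_N\}=\{\beta,e\}+\{\beta,d_A\xi\}+\ON$ and $\{\beta,d_A\xi\}=[\gamma,\xi]-\curl_A[\beta,\xi]$. Together with~\eqref{ident}, these formulas show that
\begin{equation}\label{test1}
\|L_N\beta_N-L\beta\|_{W^{-1,4/3}}=O(N^{-1}).
\end{equation}
Since $\nu\ne0$ on $K_m$, a smooth function of $(x,Nz)$ that is periodic in its second argument converges weakly to its mean. Using~\eqref{dcell}, we conclude that
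\begin{equation}\label{test2}
(D_N\zeta,\beta_N)=(\dot R_N(\zeta)C_NB,C_N\gamma)+O(N^{-1})\longrightarrow(\dot R(\zeta)B,\gamma)=(D\zeta,\beta),
\end{equation}
uniformly for all $s$ and bounded $\zeta$.

\noindent\textit{Step 3.} The operator $L_N$ is elliptic and formally self-adjoint, and $\mathfrak X_s$ has codimension $\dim Z$. Hence $L_N+D_N$ has index~0 on $\mathfrak X_s$, and it suffices to bound this operator uniformly from below.

If there is no such bound, we can find $N_i\to\infty$, $s_i\to s$ and $(\alpha_i,\zeta_i)\in\mathfrak X_{s_i}$ of norm~1 with $L_{N_i}\alpha_i+D_{N_i}\zeta_i\to0$. Along a subsequence, $\zeta_i\to\zeta$, and $\alpha_i\to\alpha$ both uniformly and weakly in $W^{1,4}$. The limit $(\alpha,\zeta)$ lies in $\mathfrak X_s$. It is nonzero by~\eqref{apriori} and the uniform boundedness of $D_N$. Pairing with $\beta_{N_i}$ and using~\eqref{test1} and~\eqref{test2}, we find
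\[
(\alpha,L\beta)+(D\zeta,\beta)=0
\]
for all smooth $\beta$. Thus, $(\alpha,\zeta)\in\mathfrak K_s\cap\mathfrak X_s=\{0\}$, a contradiction.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem~\ref{thm_lam}]
\textit{Step 1.} The map $\mathcal G_N$ is polynomial in $\alpha$. For $|\zeta|\le1$, the coefficient $R_N(\zeta)$ and its first two derivatives in $\zeta$ are bounded in $L^\infty$ uniformly in $N$. Since $W^{1,4}\subset L^\infty$, the second derivative of $\mathcal G_N$ is uniformly bounded on the unit ball.

By Lemma~\ref{lem_lin} and the Banach fixed point theorem, for large $N$, the map $\mathcal G_N$ has exactly one zero $(\alpha,\zeta)$ in a fixed small ball of $\mathfrak X_s$. Its derivative at this zero is invertible, and
\begin{equation}\label{small}
\|\alpha\|_{W^{1,4}}+|\zeta|=O(N^{-1}).
\end{equation}
The zero depends continuously on $s$. For fixed $N$, the equation for $\alpha$ is a semilinear elliptic system with smooth coefficients. Bootstrapping shows that $\alpha$ is smooth and depends continuously on $s$ in $C^\infty$. Define
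\[
A'=A_N+\alpha,\qquad w'=\exp(\zeta_0)\,b_N(\zeta)\,w,\qquad\chi_j'=\exp(\zeta_j)\chi_j.
\]

\noindent\textit{Step 2.} To prove that $A'$ is definite, we need a pointwise bound on $\nabla\alpha$. Put $r=N^{-1}$. By~\eqref{small}, $R_N(\zeta)B_{A_N}=e_N+\ON$ and $\|\alpha\|_{C^{1/4}}=O(r)$. In view of~\eqref{error}, the equation $\mathcal G_N=0$ takes the local form
\[
\diver(\mathbf a\nabla\alpha)=\diver f_1+f_0.
\]
Here $\mathbf a$ is bounded and uniformly elliptic, and
\[
|\nabla\mathbf a|=O(r^{-1}),\qquad\sup|f_1|+r^{1/4}[f_1]_{C^{1/4}}=O(r),\qquad\|f_0\|_{L^4}=O(r).
\]
On a ball of radius $2r$, rescaled to unit size, $\mathbf a$ is uniformly Lipschitz. The interior Schauder estimate for systems in divergence form therefore gives
\[
\sup|\nabla\alpha|\le C_*\big(r^{-3/4}\|\nabla\alpha\|_{L^4}+\sup|f_1|+r^{1/4}[f_1]_{C^{1/4}}+r^{1/4}\|f_0\|_{L^4}\big)=O(N^{-1/4}).
\]
Combining this with~\eqref{approx}, we obtain the uniform estimates
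\begin{equation}\label{final}
B_{A'}=C_NB+O(N^{-1/4}),\qquad R_N(\zeta)B_{A'}=e+d_A\xi+O(N^{-1/4}).
\end{equation}
The determinant of $C_N$ is $b_N^2$, which is bounded away from~0. Hence, for large $N$, the connection $A'$ is definite and $\det B_{A'}$ has the sign of $\det B$. By Lemma~\ref{lem_gauge}, $d_{A_N}^*\alpha=0$, and $A'$ solves~\eqref{YM} with the coefficient $R_N(\zeta)$. We have constructed a family of subsolutions of order $m-1$.

\noindent\textit{Step 3.} Let
\[
U'=U\cup\{x\in V_m\,|\,Nz(x)\in J+\mathbb Z\}.
\]
As $N\to\infty$, the volume of the second set tends to $|J|\vol(V_m)<\delta/2$. Property~1 is now clear.

The function $\partial_\zeta\log b_N(\zeta)$ has compact support in $U'$. Consequently, each variation of $\zeta\in Z$ changes $w'$ and the $\chi_j'$ by a control of the new subsolution. The derivative of $\mathcal G_N$ at $(\alpha,\zeta)$ thus takes values of the form~\eqref{onto} for this subsolution. Since the derivative is surjective, the subsolution is $U'$-regular.

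If $\chi_m\equiv0$, then $b\equiv1$, $A_N=A$ and $\mathcal G_N(0,0)=0$. Property~3 follows from the uniqueness in Step~1.

\noindent\textit{Step 4.} It remains to construct $\Phi$. Let $\eta$ be the vector field with $e(\eta)=\xi$, and set $\Phi(x)=\exp_x\eta(x)$, using the exponential map of $g$. Then $\eta=\ON$. Up to parallel transport and an error $O(N^{-1})$, the differential of $\Phi$ is $I+\nabla^g\eta$. Moreover,
\[
e\circ(I+\nabla^g\eta)=e+d_A\xi=R_NC_NB+\ON.
\]
The right-hand side is uniformly invertible. Thus, $\Phi$ is a local diffeomorphism homotopic to the identity, and hence a diffeomorphism. By~\eqref{final}, $g'=\Phi^*g+O(N^{-1/4})$. This proves property~2.
\end{proof}

\section{Existence up to a conformal factor}\label{sec_exist}

Equation~\eqref{CPXC} can only have a solution if $M$ admits a metric of positive or negative sectional curvature. Our first main result shows that this is the only obstruction.

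\begin{theorem}\label{thm_exist}
Let $g_0$ be a metric of positive or negative sectional curvature on $M$, and let $Y$ be a positive-definite symmetric (0,2)-tensor field. There exists $c_0>0$ with the following property. Given $c>c_0$ and $\epsilon>0$, one can find a metric $g$ whose curvature has the same sign as that of $g_0$, a smooth function $w:M\to(0,1+\epsilon)$ and a diffeomorphism $\Phi$ such that
\[
X(g)=w^2Y,\qquad\vol_Y\{w\ne1\}<\epsilon,\qquad(1+\epsilon)^{-1}c^2\Phi^*g_0\le g\le(1+\epsilon)c^2\Phi^*g_0.
\]
\end{theorem}

\begin{proof}
Since $X(c^2g_0)=c^{-2}X(g_0)$, we have $R(c^2g_0)=cR(g_0)$. Choose $c_0$ so that $c_0R(g_0)\ge I$. For $c>c_0$, apply Lemma~\ref{lem_Nash} to $cR(g_0)-I$. Together with Proposition~\ref{prop_YM}, this gives a subsolution of some order $m$ with $w=1$ and metric $c^2g_0$. It is $\emptyset$-regular by Lemma~\ref{lem_span}. Choose $\delta$ so that $m\delta<\epsilon$ and $(1+\delta)^m<1+\epsilon$. After $m$ applications of Theorem~\ref{thm_lam}, we reach a subsolution of order~0 with the required properties.
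\end{proof}

Taking $g_0$ to be round, we arrive at the following conclusion regarding Conjecture~\ref{conj}.

\begin{cor}
Let $Y$ be a positive-definite symmetric (0,2)-tensor field on $\mathbb S^3$. There exist smooth metrics $g_i$ of positive curvature such that $X(g_i)$ is conformal to $Y$, the volume of the set $\{X(g_i)\ne Y\}$ tends to~0, and $X(g_i)\to Y$ in $L^p$ for every $p<\infty$.
\end{cor}

\section{Uniqueness up to homotopy}\label{sec_homot}

Let $\mathcal M_+$ and $\mathcal M_-$ be the spaces of metrics on $M$ with positive and negative sectional curvature, equipped with the $C^\infty$ topology. Denote by $\mathcal S_\pm(Y)$ the set of $g\in\mathcal M_\pm$ such that $X(g)$ is conformal to $Y$. Our second main result is the $h$-principle for~\eqref{CPXC}.

\begin{theorem}\label{thm_h}
For every positive-definite symmetric (0,2)-tensor field $Y$ on $M$, the inclusions $\mathcal S_\pm(Y)\hookrightarrow\mathcal M_\pm$ are weak homotopy equivalences.
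\end{theorem}

Theorem~\ref{thm_lam} applies only to regular subsolutions, while a given solution to~\eqref{CPXC} need not be regular. We remove this difficulty first.

\subsection{Deformation to regular solutions}

\begin{lemma}\label{lem_reg}
Every family $(A,w)$ of subsolutions of order~0 extends to a family $(A_t,w_t)$, $t\in[0,t_0]$, of subsolutions of order~0 such that $(A_0,w_0)=(A,w)$ and $(A_t,w_t)$ is $M$-regular for $t>0$.
\end{lemma}

\begin{proof}
We will perturb $w$ by oscillations of amplitude $t$ and frequency $N$. These will have almost no effect on the cokernel of $L$ to first order in $t$, while to second order they will act as controls.

\noindent\textit{Step 1.} Write $R=w^{-1}I$, $B=B_A$ and $e=RB$. By Lemma~\ref{lem_Nash}, $I=\sum_j\chi_j^2E_j$, where the terms span the symmetric endomorphisms at each point. Multiplying the $z_j$ by constants and adjusting the $\chi_j$, we may assume that $|\nu_i|\ne|\nu_j|$ on $K_i\cap K_j$ for $i\ne j$. The collection $(A,2w,\chi_1,\ldots,\chi_m)$ is a subsolution with the same $R$. It is $\emptyset$-regular by Lemma~\ref{lem_span}, and
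\[
D\zeta=\curl_A\Big(\sum_j\zeta_j\chi_j^2E_je\Big).
\]
Let $Z$, $\mathfrak X_s$ and $G$ be as in~\eqref{G}, and let $G^Z$ be the $Z$-component of $G$.

Each coordinate of $G^Z$ is given by pairing with some $\gamma\in W^{1,4/3}$. Since $(L\alpha,\gamma)=0$ whenever $(\alpha,0)\in\mathfrak X_s$, the form $L\gamma$ is the first component of an element of $\mathfrak K_s$. By elliptic regularity, $\gamma$ is smooth and depends continuously on $s$ in $C^\infty$.

For real $N\ge1$ and $\zeta\in Z$, put
\[
v=\sum_jv_j,\qquad v_j=(1+\zeta_j)\chi_j|\nu_j|\cos(Nz_j).
\]
We will solve the equation
\begin{equation}\label{eq_t}
\curl_{A+\alpha}\big((1+tv)^{-1}RB_{A+\alpha}\big)+d_{A+\alpha}d_A^*\alpha=0.
\end{equation}

\noindent\textit{Step 2.} Define $(\alpha_1,\rho)=G\curl_A(ve)$, so that
\[
L\alpha_1=\curl_A(ve)-D\rho.
\]
Both $\alpha_1$ and $\rho$ are affine in $\zeta$. Because the forms $\gamma$ from Step~1 are smooth, repeated integration by parts shows that the coefficients of $\rho$ are $O(N^{-k})$ for every $k$, uniformly in $s$. Choose a continuous, strictly decreasing function $t(N)>0$ that is also $O(N^{-k})$ for every $k$ and whose square bounds these coefficients. From now on, $t=t(N)$. Then
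\begin{equation}\label{slow}
t^{-1}\rho\to0,\qquad tN^k\to0\quad\text{for every }k,\qquad N\to\infty.
\end{equation}

Consider the form
\[
\hat\alpha=\frac1N\sum_j(1+\zeta_j)\chi_j|\nu_j|^{-1}\sin(Nz_j)*(B\wedge\nu_j).
\]
For bounded $\zeta$, the computation that gave~\eqref{corr} yields $\hat\alpha=\ON$, $d_A^*\hat\alpha=\ON$ and
\begin{equation}\label{hat}
\curl_A\hat\alpha-vB=-\sum_jv_j|\nu_j|^{-2}E_jB+\ON.
\end{equation}
As $R$ is scalar, $R$ times the right-hand side has the form $d_A\ON+\ON$. It follows that $L\hat\alpha=\curl_A(ve)+O(N^{-1})$ in $W^{-1,4}$. The projection of $(\hat\alpha,0)$ onto $\mathfrak K_s$ is $O(N^{-1})$ as well. Therefore,
\begin{equation}\label{close}
\|\alpha_1-\hat\alpha\|_{W^{1,4}}=O(N^{-1}).
\end{equation}
In particular, $\alpha_1$ is bounded in $W^{1,4}$ and is $O(N^{-1})$ in $L^\infty$.

\noindent\textit{Step 3.} Substitute $\alpha=t\alpha_1+t^2\alpha_2$ into~\eqref{eq_t} and divide by $t^2$. We obtain
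\begin{equation}\label{eq_2}
L\alpha_2+Q_N(\zeta)-t^{-1}D\rho+t\,\mathcal R(\alpha_2,\zeta)=0,
\end{equation}
where
\[
Q_N(\zeta)=\curl_A\big(R(v^2B-v\curl_A\alpha_1+\tfrac12\{\alpha_1,\alpha_1\})\big)+\{\alpha_1,R(\curl_A\alpha_1-vB)\}+[\alpha_1,d_A^*\alpha_1].
\]
The remainder $\mathcal R$ and its derivative are bounded in $W^{-1,4}$ on bounded subsets of $W^{1,4}\times Z$, uniformly for large $N$. Indeed, these bounds involve only $\|v\|_{L^\infty}$, $\|\alpha_1\|_{W^{1,4}}$ and the same norms of the derivatives in $\zeta$.

The map $Q_N$ is a polynomial of degree~2 with coefficients bounded in $W^{-1,4}$. By~\eqref{hat} and~\eqref{close},
\[
Q_N(\zeta)=\curl_A\Big(\sum_{i,j}v_iv_j|\nu_j|^{-2}E_je\Big)+O(N^{-1}).
\]
For $i\ne j$, the covectors $\nu_i\pm\nu_j$ do not vanish on $K_i\cap K_j$, so $v_iv_j$ tends weakly to~0. Consequently, $Q_N(\zeta)$ converges weakly, and uniformly in $s$, to
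\[
\tfrac12\curl_A\Big(\sum_j(1+\zeta_j)^2\chi_j^2E_je\Big)=D\zeta+q(\zeta),
\]
where $q$ is homogeneous of degree~2. The constant term $\frac12\curl_Ae$ is zero.

\noindent\textit{Step 4.} A pair $(\alpha_2,\zeta)\in\mathfrak X_s$ solves~\eqref{eq_2} if and only if it is a fixed point of
\[
T(\alpha_2,\zeta)=-G\big(Q_N(\zeta)-D\zeta-t^{-1}D\rho+t\,\mathcal R(\alpha_2,\zeta)\big).
\]
By Steps~1 and~3 and formula~\eqref{slow}, the $Z$-component of $T$ converges to $-G^Zq(\zeta)$ in $C^1$ on bounded sets as $N\to\infty$. For $|\zeta|\le1$, the other component of $T$ and its derivative in $\zeta$ are bounded by $C_0+o(1)$, where $C_0$ does not depend on $\alpha_2$. Also, $\partial_{\alpha_2}T=O(t)$ on bounded sets.

Choose $r>0$ and $\mu>0$ small and then $N$ large. The map $T$ sends the set
\[
\{\|\alpha_2\|_{W^{1,4}}\le C_0+1,\ |\zeta|\le r\}
\]
to itself and is a contraction there for the norm $\mu\|\alpha_2\|_{W^{1,4}}+|\zeta|$. Its fixed point depends continuously on $(s,N)$. Set
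\[
A_t=A+t\alpha_1+t^2\alpha_2,\qquad w_t=(1+tv)w.
\]
By~\eqref{slow}, $w_t\to w$ in $C^\infty$ as $t\to0$. Since $A_t\to A$ in $W^{1,4}$, elliptic regularity for~\eqref{eq_t} gives $A_t\to A$ in $C^\infty$. Both limits are uniform in $s$. Thus, $A_t$ is definite for small $t$, and Lemma~\ref{lem_gauge} shows that $(A_t,w_t)$ is a subsolution of order~0.

Finally, the identity minus the derivative of $T$ is invertible on $\mathfrak X_s$. Hence the derivative of the left-hand side of~\eqref{eq_t} in $(\alpha_2,\zeta)$ is surjective. Varying these unknowns changes only the connection and the function $w_t$, so this derivative takes values of the form~\eqref{onto} for $(A_t,w_t)$. We conclude that $(A_t,w_t)$ is $M$-regular for $t>0$.
\end{proof}

\subsection{The space of solutions}

\begin{proof}[Proof of Theorem~\ref{thm_h}]
Fix the sign and omit it from the notation. Let $\mathbb D$ be a closed disc of any dimension $k\ge0$. It suffices to show that every map $s\mapsto g_s$ from $(\mathbb D,\partial\mathbb D)$ to $(\mathcal M,\mathcal S(Y))$ is homotopic, as a map of pairs, to a map into $\mathcal S(Y)$.

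\noindent\textit{Step 1.} Apply Lemma~\ref{lem_reg} to the family parametrised by $\partial\mathbb D$, and insert the resulting homotopy in a collar of the boundary. We may then assume that $g_s\in\mathcal S(Y)$ on a closed collar and that $g_s$ comes from an $M$-regular subsolution of order~0 when $s\in\partial\mathbb D$.

Let $A$ and $R=R(g_s)$ be the families given by Proposition~\ref{prop_YM}. Choose a continuous $\tau:\mathbb D\to[0,1]$ that vanishes exactly on $\partial\mathbb D$ and equals~1 outside the collar. Define
\[
w=\tfrac13(1+2\tau^2)\tr R^{-1}.
\]
On the collar, $R$ is scalar, so $wR=I+2\tau^2I$. Elsewhere, $wR=(\tr R^{-1})R>I$. Therefore,
\[
R=w^{-1}(I+\tau^2S)
\]
for a continuous family $S$ of positive-definite symmetric endomorphism fields on all of $\mathbb D$.

\noindent\textit{Step 2.} Write $S=\sum_{j=1}^m\chi_j^2E_j$ as in Lemma~\ref{lem_Nash}. Listing each $z_j$ twice, we obtain a family of subsolutions of order $2m$,
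\[
\Big(A,\ w,\ \sqrt{1-t^2}\,\tau\chi_1,\ldots,\sqrt{1-t^2}\,\tau\chi_m,\ t\tau\chi_1,\ldots,t\tau\chi_m\Big),\qquad(s,t)\in\mathbb D\times[0,1].
\]
The associated metric is $g_s$ for every $t$. These subsolutions are $M$-regular, by Lemma~\ref{lem_span} when $\tau>0$ and by Step~1 when $\tau=0$.

Apply Theorem~\ref{thm_lam} $m$ times to remove the last $m$ terms. The result is a family $g_{s,t}\in\mathcal M$. Properties~1 and~3 in that theorem imply that $g_{s,t}=g_s$ whenever $t=0$ or $s\in\partial\mathbb D$. When $t=1$, the remaining $m$ terms vanish by property~1. Thus, $g_{s,1}\in\mathcal S(Y)$ for all $s$.
\end{proof}

We can now state the counterpart of the uniqueness part of Conjecture~\ref{conj}.

\begin{cor}\label{cor_contr}
Let $Y$ be a positive-definite symmetric (0,2)-tensor field on $\mathbb S^3$ or, more generally, on a three-dimensional spherical space form. The space of all metrics whose cross curvature is conformal to $Y$ is nonempty and weakly contractible.
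\end{cor}

\begin{proof}
By the Cartan--Hadamard theorem, $\mathcal M_-$ is empty, so the space in question is $\mathcal S_+(Y)$. The normalised Ricci flow preserves $\mathcal M_+$, fixes the metrics of constant curvature and converges to such a metric, with estimates that are uniform on compact sets of initial data~\cite{H82,H86}. Hence $\mathcal M_+$ is weakly homotopy equivalent to the space of metrics of constant positive curvature. That space is contractible by Hatcher's theorem~\cite{Hat} in the case of $\mathbb S^3$ and by the work of Bamler and Kleiner~\cite{BK} in general. It remains to apply Theorem~\ref{thm_h}.
\end{proof}

\begin{remark}
The results of~\cite{Hat,BK} are not used in the proof of Theorem~\ref{thm_h}. That theorem and the Ricci flow identify the weak homotopy type of $\mathcal S_+(Y)$ on $\mathbb S^3$ with that of $\mathrm{Diff}(\mathbb S^3)/O(4)$. Thus, the assertion of Corollary~\ref{cor_contr} for any single $Y$ on $\mathbb S^3$ is equivalent to the Smale conjecture.
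\end{remark}

\end{document}
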